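\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\bbS{{\mathbb S}}
\def\p{\partial}
\def\D{{\mathcal D}}
\def\C{{\mathcal C}}
\def\T{{\mathcal T}}
\def\B{{\mathcal B}}
\def\A{{\mathcal A}}
\def\N{{\mathcal N}}
\def\G{{\mathcal G}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[Hele-Shaw flow with injection from arbitrary data]{Every drop becomes round: the Hele-Shaw flow with injection and surface tension for arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Hele-Shaw flow with surface tension and injection, convergence to an expanding sphere has been known only for small smooth perturbations of a ball. We remove the smallness assumption. For every bounded initial set of finite perimeter surrounding the source, every locally bounded injection rate, and $2\le d\le 7$, we construct a global weak solution whose mean distance to the sphere of radius $\rho(t)$ enclosing the same volume is $O(\rho(t)^{-d/2})$. In the plane, for rates of bounded variation, the free boundary has length $2\pi\rho(t)+O(1)$ at all times. The proof rests on a monotonicity formula for the moment of inertia, which survives changes of topology.
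\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
\subsection{The problem statement}
We consider a viscous drop of arbitrary shape, fed by a point source and subject to surface tension. The drop occupies a set $\Omega(t)\subset\R^d$ with boundary $\Gamma(t)$, and evolves by
\begin{subequations}\label{HS}
\begin{alignat}{2}
\Delta p&=-\mu(t)\,\delta_0\qquad&&\text{in }\Omega(t),\\
p&=H&&\text{on }\Gamma(t),\\
V_\Gamma&=-\p_np&&\text{on }\Gamma(t),\\
\Omega(0)&=\Omega_0.
\end{alignat}
\end{subequations}
Here $\mu\ge0$ is the injection rate, $n$ the outer normal, $V_\Gamma$ the normal velocity, and $H$ the sum of the principal curvatures, positive on spheres. The case $d=2$ describes a Hele-Shaw cell, and $d=3$ a porous medium. We write $B_r=B(0,r)$ and $\omega_d=|B_1|$, and define $\rho(t)$ by
\[
\omega_d\,\rho(t)^d=|\Omega_0|+\int_0^t\mu .
\]
The ball $B_{\rho(t)}$ is a solution. The basic question is whether it attracts all the others.

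This question cannot be posed for classical solutions alone, since a growing drop runs into any other drop nearby. We therefore use weak solutions (Definition \ref{def:weak}). A convention is also needed if the free boundary reaches the source, where \eqref{HS} loses its meaning. We surround the source by a \emph{nozzle} $B_a$, with $a>0$ as small as we please, which the free boundary may touch but not enter. The nozzle exerts no force unless it is touched.

For a set $E$ with $|E|=|B_\rho|$, our measure of the distance to the ball is the \emph{excess moment of inertia}
\begin{equation}\label{defI}
I(E)=\frac12\int_E|x|^2-\frac12\int_{B_\rho}|x|^2=\frac12\int_{E\triangle B_\rho}\big||x|^2-\rho^2\big|\,dx .
\end{equation}

\subsection{Some prior results}
Without surface tension, \eqref{HS} has a comparison principle and reduces to an obstacle problem \cite{EJ,Gu}. Convergence to a sphere for general data is then classical; see for instance \cite{QV}. Recent large-data regularity results are in \cite{Li}.

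Surface tension makes the problem third order and destroys both of these tools. Short-time classical solutions are constructed in \cite{ES,Pr}, and the stability of the circle for $\mu=0$ is proved in \cite{CP}; see also \cite{Ch,MW}. For constant $\mu>0$, Prokert \cite{Pr} and Vondenhoff \cite{Vo08,Vo11} obtained global solutions near a ball. Cheng, Coutand and Shkoller \cite{CCS} treated time-dependent rates in the plane. Under growth conditions on $\rho$, and for a height function $h$ that is initially small in $H^6$ or a stronger norm, they proved that $h$ itself decays in $H^{2.5}$. For constant $\mu$ their rate is $\rho(t)^{-1}$. All of these long-time results are perturbative.

For $\mu=0$, Otto \cite{Ot} identified \eqref{HS} as the Wasserstein gradient flow of the perimeter, and Chambolle and Laux \cite{CL} constructed global varifold solutions. They raised the question of weak-strong uniqueness, which is known for the two-phase Mullins--Sekerka problem \cite{FHLS}. Large-data asymptotics for that two-phase problem, in the plane and without a source, are in \cite{JMPS}. We know of no large-data convergence result for \eqref{HS} with injection.

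\subsection{Statement of main results}
Our approach is based on the identity
\begin{equation}\label{mono}
\frac{d}{dt}I(\Omega(t))=-\D(\Omega(t))-\mu(t)J(\Omega(t)),
\end{equation}
in which $\D\ge0$ comes from surface tension and $J\ge0$ from the source. Both signs hold for sets of any shape and topology. Since $I$ is comparable to $\rho^d$ times the mean square height, a bound on $I$ forces decay as the drop grows. We design a time discretization in which $I$ decreases exactly, and this carries the bound through singularities.

Throughout, $\Omega_0$ is a bounded set of finite perimeter containing a neighbourhood of $\overline B_a$, the rate $\mu\ge0$ is locally bounded and measurable, and $I_0=I(\Omega_0)$. We write $P$ for the perimeter.

\begin{theorem}[Global existence and decay for arbitrary data]\label{thm1}
Let $2\le d\le7$. There is a global weak solution of \eqref{HS} such that $|\Omega(t)|=|B_{\rho(t)}|$ and $I(\Omega(t))\le I_0$ for all $t\ge0$. Consequently,
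\begin{equation}\label{decay}
\int_{\Omega(t)\triangle B_{\rho(t)}}\dist(x,\p B_{\rho(t)})\,dx\le\frac{2I_0}{\rho(t)},
\qquad
\frac{|\Omega(t)\triangle B_{\rho(t)}|}{P(B_{\rho(t)})}\le \frac{C_d\sqrt{I_0}}{\rho(t)^{d/2}} .
\end{equation}
The same bounds hold for every classical solution, in every dimension $d\ge2$.
\end{theorem}

The last quotient is the mean distance between the free boundary and the sphere, without any rescaling. It tends to zero whenever $\int_0^\infty\mu=\infty$. In the physical dimensions we also control the area of the free boundary, and the depth of holes and fjords.

\begin{theorem}[The shape of the drop in two and three dimensions]\label{thm2}
Let $d\in\{2,3\}$, and let $\mu$ have bounded variation on $[0,\infty)$. Then the solution of Theorem \ref{thm1} satisfies, for all $t\ge0$,
\begin{equation}\label{per}
0\le P(\Omega(t))-P(B_{\rho(t)})\le
\begin{cases}C&\text{if }d=2,\\ C\rho(t)^{1/2}&\text{if }d=3.\end{cases}
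\end{equation}
Moreover, if $r(t)$ is the largest $r$ such that $|B_r\setminus\Omega(t)|=0$, then
\begin{equation}\label{inner}
\int_0^\infty\big(\rho(t)-r(t)\big)^2\rho'(t)\,dt\le C .
\end{equation}
The constant $C$ depends only on $\Omega_0$, $a$ and $\mu$.
\end{theorem}

Thus, for each $\eps>0$, the ball $B_{\rho-\eps}$ is completely filled with fluid, except for a set of values of $\rho$ of finite measure. The next theorem shows that our weak solutions continue the classical ones.

\begin{theorem}[Weak-strong uniqueness]\label{thm3}
Let $d\ge2$, and let $\Omega^*(t)$, $0\le t\le T_*$, be a smooth solution of \eqref{HS} with $\overline B_a\subset\Omega^*(t)$ and with $\R^d\setminus\overline\Omega_0$ connected. Then every weak solution with the same data coincides with $\Omega^*(t)$ on $[0,T_*]$.
\end{theorem}

\begin{corollary}[Optimal rate for smooth planar drops]\label{cor}
Let $d=2$, and let $\mu$ have bounded variation on $[0,\infty)$. Let $\Omega(t)$ be a global smooth solution, of any size, that is bounded by a Jordan curve and contains $\overline B_a$ for all $t$. Then
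\[
\frac{1}{2\pi\rho(t)^2}\Big|\int_{\Omega_0}x\,dx\Big|^2\le I(\Omega(t))\le\frac{C}{\rho(t)^2}.
\]
\end{corollary}

\begin{remark}
If $\Gamma(t)$ is a radial graph $|x|=\rho+h$, then $I\ge c_d\,\rho^d\|h\|^2_{L^2(\bbS^{d-1})}$. In the plane, Theorem \ref{thm1} therefore gives $\|h\|_{L^2}\le C\rho^{-1}$. This is the rate of \cite{CCS} for constant injection, in a weaker norm but for all data and all rates. Corollary \ref{cor} improves it to $\rho^{-2}$.
\end{remark}

\begin{remark}
The bounds \eqref{decay} do not depend on $a$ or $\mu$, nor, after rescaling time, on the coefficient of surface tension. The first is optimal up to a constant. Indeed, let $\Omega_0=B_1\cup B(x_0,\eps)$ with $|x_0|$ large. The small drop stays at rest, and when $\rho=|x_0|/2$ both sides are comparable to $\eps^d|x_0|$.
\end{remark}

\begin{remark}
We do not prove that weak solutions eventually become smooth, or that they are unique after a singularity. Theorems \ref{thm1} and \ref{thm2} hold for every limit of the scheme of Section \ref{sec:scheme}; we do not claim them for all weak solutions.
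\end{remark}

Several ideas in the proofs come from earlier work. The inequality $\D\ge0$ is the counterpart, for closed surfaces, of an inequality of Alazard and Bresch \cite{AB}, who showed that $\int h^2$ decreases for periodic graphs without a source. We prove it with the square root of Weinberger's function \cite{We}. The inequality $J\ge0$ also follows from Talenti's theorem \cite{Ta}, and Lemma \ref{lem:inner} is in the spirit of \cite{MP}. The discrete form of \eqref{mono} is a flow interchange in the sense of \cite{MMS}. The weak formulation and the compactness argument follow \cite{CL}. Theorem \ref{thm3} uses the relative energy of \cite{FH,FHLS}, made coercive by adding a weak norm, a device also used for Cahn--Hilliard energies in \cite{HHL}.

\subsection{Outline}
Section \ref{sec:scheme} defines weak solutions and the approximation scheme. Section \ref{sec:ell} contains the geometric inequalities. In Section \ref{sec:decay} we prove \eqref{mono} and its discrete form. The energy estimates of Section \ref{sec:energy} complete the proof of Theorem \ref{thm1}. Section \ref{sec:shape} proves Theorem \ref{thm2} and Corollary \ref{cor}. Section \ref{sec:ws}, which is independent of Sections \ref{sec:ell}--\ref{sec:shape}, proves Theorem \ref{thm3}.

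\section{The weak formulation and the approximation scheme}\label{sec:scheme}
\subsection{The radial flow}
Fix a radial $f\in C_c^\infty(B_a)$ with $f\ge0$ and $\int f=1$. Replacing $\delta_0$ by $f$ in \eqref{HS} changes the pressure only inside the nozzle. Let $\Phi$ be the Newtonian potential of $f$, and let $Y=-\nabla\Phi$, so that $\Div Y=f$. Outside $B_a$, the function $\Phi$ is the fundamental solution, and
\[
Y=\frac{x}{d\omega_d|x|^d},\qquad \Phi=\phi\Big(\frac{|x|^2}2\Big),\qquad \phi'(s)=-\frac{(2s)^{-d/2}}{d\omega_d}.
\]
Let $\Psi_m$ be the flow of $Y$. If $E\supset B_a$ and $m\ge0$, then $\Psi_mE\supset B_a$ and $|\Psi_mE|=|E|+m$.

\subsection{Weak solutions}
For a unit vector $\nu$, write $\Div_\nu X=\Div X-\nu\cdot(\nabla X)\nu$.

\begin{definition}\label{def:weak}
A weak solution consists of sets $\Omega(t)\supset B_a$ with indicator $\chi\in C([0,\infty);L^1)$, a velocity $u\in L^2_{\rm loc}([0,\infty);L^2)$, and nonnegative measures $V_t$ on $(\R^d\setminus B_a)\times\bbS^{d-1}$ with mass $|V_t|\in L^\infty_{\rm loc}([0,\infty))$, such that:
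\begin{enumerate}
\item[(i)] $\p_t\chi+\Div(\chi u)=\mu f$ in distributions, and $\Omega(0)=\Omega_0$.
\item[(ii)] $\int X\cdot\nu\,dV_t=\int_{\Omega(t)}\Div X$ for a.e.\ $t$ and all $X\in C_c^1$.
\item[(iii)] For every divergence-free $X\in C_c^\infty([0,\infty)\times\R^d)$ and every $b>a$, there is $C\ge0$ such that, with $U=\mu Y+X$ and for a.e.\ $T$,
\begin{align*}
|V_T|+\frac12\int_0^T\!\!\int_{\Omega(t)}|u|^2\le P(\Omega_0)+\int_0^T\Big[&\int\Div_\nu U\,dV_t+\frac12\int_{\Omega(t)}|U|^2\\
&+C\,V_t(\overline B_b\times\bbS^{d-1})\Big]dt .
\end{align*}
If $X$ vanishes near $\p B_a$, this holds with $C=0$.
\end{enumerate}
\end{definition}

Condition (iii) is De Giorgi's formulation of a gradient flow. For a smooth drop without cavities, it says that $u$ minimizes $\int_\Gamma H\,U\cdot n+\frac12\int_\Omega|U|^2$ among fields with divergence $\mu f$. The minimizer is $-\nabla p$ with $p=H$ on $\Gamma$. The last term in (iii) allows for the reaction of the nozzle. With $\mu=0$ and no nozzle, the solutions of \cite{CL} (without the nonlocal term) satisfy (i)--(iii), and the proof of Theorem \ref{thm3} applies to them.

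\subsection{The scheme}
Let $W(E,F)$ be the quadratic Wasserstein distance between $\chi_E\,dx$ and $\chi_F\,dx$. Fix a time step $\tau\in(0,1)$ and put $t_k=k\tau$. Let $\mu_k$ be the mean of $\mu$ on $(t_k,t_{k+1}]$, and let $\mu^\tau$ be the corresponding step function. To keep the minimizers bounded we use a container that disappears as $\tau\to0$, namely the ball
\[
\C(t)=\Psi_{m}(B_{R_0}),\qquad m=\int_0^t\mu^\tau,\qquad R_0=\tau^{-1}+\sup_{\Omega_0}|x| .
\]

Start from $E_0=\Omega_0$. For $t=t_k+s$ with $0<s\le\tau$, put $F(t)=\Psi_{s\mu_k}E_k$, and let $E(t)$ minimize
\begin{equation}\label{JKO}
P(E)-\mu_k\int_E\Phi+\frac1{2s}W^2(E,F(t))
\end{equation}
among sets with $B_a\subset E\subset\C(t)$ and $|E|=|F(t)|$. Then put $E_{k+1}=E(t_{k+1})$. Minimizers exist by the direct method, and we select them measurably in $t$. The potential term cancels the radial velocity in parts of the fluid that are not connected to the source.

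By Brenier's theorem, the optimal map from $E(t)$ to $F(t)$ is $x-s\nabla q$, where $q$ is Lipschitz and $|x|^2/2-sq$ is convex. We write
\[
v=\nabla q,\qquad \|v(t)\|^2=\int_{E(t)}|v|^2=s^{-2}W^2(E(t),F(t)).
\]

\subsection{The Euler--Lagrange equation}
Call $E$ \emph{regular} if it is a bounded open set containing $B_a$ whose boundary is an embedded hypersurface of class $W^{2,p}$ for all $p<\infty$.

\begin{lemma}\label{lem:EL}
Let $d\le7$ and $t\in(t_k,t_{k+1}]$. Then $E=E(t)$ is regular. If $z$ is harmonic in $E$ and agrees on $\p E$ with a smooth nondecreasing function of $|x|$, then
\begin{equation}\label{EL1}
\int_{\p E}(H-\mu_k\Phi)\,\p_nz+\int_Ev\cdot\nabla z\le0 .
\end{equation}
If $X$ is smooth, divergence-free, and vanishes near $\p B_a\cup\p\C(t)$, then
\begin{equation}\label{EL2}
\int_{\p E}\Div_nX+\int_E(v+\mu_kY)\cdot X=0 .
\end{equation}
\end{lemma}

\begin{proof}
On admissible sets, the last two terms of \eqref{JKO} are Lipschitz with respect to $|E\triangle E'|$; for $W^2$ this follows from Kantorovich duality. Given any set $E'$, intersecting with the ball $\C(t)$ does not increase its perimeter. Also
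\[
P(E'\cup B_a)\le P(E')+P(B_a)-P(E'\cap B_a)\le P(E')+\tfrac da|B_a\setminus E'| ,
\]
by the divergence theorem for $x/a$. The volume can be restored by a small deformation inside the shell $\C(t)\setminus\overline B_a$, as in \cite[Example 21.3]{Ma}. Hence $P(E)\le P(E')+\Lambda|E\triangle E'|$ for some $\Lambda$, whenever $E\triangle E'$ lies in a sufficiently small ball. For $d\le7$ such a set has $C^{1,\alpha}$ boundary \cite[Theorems 21.8 and 28.1]{Ma}. Its mean curvature is bounded by $\Lambda$, so $\p E$ is $W^{2,p}$.

Let $E_\eps$ be a smooth admissible deformation of $E$, with initial velocity $X$, that preserves the volume of each component. Let $q_\eps$ be a potential for $(E_\eps,F(t))$. Duality gives
\[
W^2(E_\eps,F(t))-W^2(E,F(t))\le2s\int q_\eps(\chi_{E_\eps}-\chi_E).
\]
Up to constants and subsequences, $q_\eps$ converges uniformly to a potential for $(E,F(t))$, which differs from $q$ by a constant on each component. Minimality therefore gives $\int_{\p E}(H-\mu_k\Phi+q)X\cdot n\ge0$. It follows that there is a constant $c$ for each component such that $\lambda=H-\mu_k\Phi+q-c$ satisfies, a.e.\ on $\p E$,
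\[
\lambda\ge0\text{ on }\p B_a,\qquad\lambda\le0\text{ on }\p\C(t),\qquad\lambda=0\text{ elsewhere}.
\]
(If a component equals $B_a$, take $c$ very negative.) This gives \eqref{EL2}.

By the maximum principle, $z$ attains its minimum at every point of $\p E\cap\p B_a$ and its maximum at every point of $\p E\cap\p\C(t)$. Thus $\lambda\,\p_nz\le0$. Since $\p_nz$ has zero integral over the boundary of each component, \eqref{EL1} follows.
\end{proof}

\section{A priori estimates on a fixed domain}\label{sec:ell}
In this section $E$ is regular, $|E|=|B_\rho|$, and $r=\dist(0,\p E)\ge a$. Let $y$ be the harmonic function in $E$ with boundary values $|x|^2/2$. Then $w=y-|x|^2/2$ is the torsion function: $-\Delta w=d$ in $E$ and $w=0$ on $\p E$. Define
\begin{align*}
\D(E)&=\int_{\p E}H\,\p_ny,& J(E)&=\frac{\rho^2}2-w(0),\\
L(E)&=-\int_{\p E}\Phi\,\p_ny,& K(E)&=\int(\chi_{B_\rho}-\chi_E)\,x\cdot Y .
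\end{align*}

A regular set can be approximated in $W^{2,p}$ by smooth sets. Along the approximation, mean curvatures converge in $L^p$ and solutions of Dirichlet problems converge in $C^1$. So when we integrate by parts in Lemmas \ref{lem:D} and \ref{lem:G}, we may assume that $\p E$ is smooth.

\subsection{The effect of surface tension}
\begin{lemma}\label{lem:D}
With $Q=\sqrt{|\nabla w|^2+2w}$,
\[
\D(E)=\int_{\p E}\big(d-1-H|\nabla w|\big)\ge\frac1d\int_E\frac{|\nabla^2y|^2}{Q}.
\]
\end{lemma}

\begin{proof}
On $\p E$ we have $\p_ny=x\cdot n-|\nabla w|$. The equality follows from Minkowski's formula $\int_{\p E}H\,x\cdot n=(d-1)P(E)$.

By Hopf's lemma, $Q>0$ on $\overline E$. The matrix $A=\nabla^2y=\nabla^2w+\mathrm{Id}$ is traceless, and
\[
\nabla Q^2=2A\nabla w,\qquad \Delta Q^2=2|\nabla^2w|^2-2d=2|A|^2 .
\]
A traceless symmetric matrix satisfies $|Ae|^2\le\frac{d-1}d|A|^2$ for unit vectors $e$. Since $|\nabla w|\le Q$,
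\[
\Delta Q=\frac{|A|^2-|\nabla Q|^2}{Q}\ge\frac{|A|^2}{d\,Q}.
\]
On $\p E$ we have $\nabla w=-Qn$ and $w_{nn}=-d+H|\nabla w|$. Hence
\[
\p_nQ=-n\cdot An=d-1-H|\nabla w| .
\]
Now integrate $\Delta Q$ over $E$.
\end{proof}

The lemma does not involve the nozzle. It shows that $\D$ is invariant under translations and scales like an area.

\subsection{The effect of the source}
\begin{lemma}\label{lem:J}
We have $K(E)\ge0$, $\ L(E)=\int_E|\phi'(y)|\,|\nabla y|^2$, and $J(E)=K(E)+L(E)$.
\end{lemma}

\begin{proof}
Outside $B_a$, the function $x\cdot Y$ is radially nonincreasing, so $K\ge0$. The function $\phi(y)$ equals $\Phi$ on $\p E$, so $L=-\int_E\nabla\phi(y)\cdot\nabla y$. Using $\Phi$ itself as the extension, and the mean value property of $y$, we also get
\[
L=\int_EY\cdot(x+\nabla w)=\int_Ex\cdot Y-\int fw=\int_Ex\cdot Y-w(0)+\frac12\int f|x|^2 .
\]
Subtracting the same identity for $B_\rho$, for which $L=0$ and $w(0)=\rho^2/2$, gives $L=J-K$.
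\end{proof}

\subsection{The inner radius}
\begin{lemma}\label{lem:inner}
If $d\in\{2,3\}$, then $(\rho-r)^2\le C_d\big(\rho^{3-d}\D(E)+J(E)+\rho^{-d}I(E)\big)$.
\end{lemma}

\begin{proof}
Let $w$ attain its maximum $R^2/2$ at $x_1$, and let $r_1=\dist(x_1,\p E)$. By comparison, $r_1\le R$.

\emph{Step 1: $R-r_1\le C(R^{3-d}\D)^{1/2}$.} Translate and scale so that $x_1=0$ and $R=1$. We may assume $\D\le1$. In $B=B_{r_1}$ the field $X=\nabla y$ is harmonic, $X(0)=0$, and $Q\le2+|X|$. Lemma \ref{lem:D} gives
\[
\int_B\frac{|\nabla X|^2}{2+|X|}\le d\,\D .
\]
Let $M$ be the mean of $|X|$ on $B$. Since $X$ has mean zero, the Poincar\'e and Cauchy--Schwarz inequalities give $M^2\le Cr_1^{2-d}\D\,(2+M)$. Hence $\min(M,M^2)\le Cr_1^{2-d}\D$.

Put $\gamma=\sqrt{2+|X|}-\sqrt2$. Then $\int_B|\nabla\gamma|^2\le C\D$, and the mean $\bar\gamma$ satisfies $\bar\gamma^2\le\min(M,M^2)$. Choose $x_0\in\p B\cap\p E$. Hardy's inequality (for $d=3$) or Sobolev's inequality (for $d=2$) gives
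\[
\int_B\frac{\gamma^2}{|x-x_0|^{d-1}}\le Cr_1^{3-d}\int_B|\nabla\gamma|^2+Cr_1\bar\gamma^2\le C\D .
\]
At each point $x$ of the segment $[0,x_0]$, bound the subharmonic function $|X|$ by its mean over $B(x,|x-x_0|/2)$. Since $|X|=\gamma^2+2\sqrt2\,\gamma$, we obtain
\[
\frac{1-r_1^2}{2}=y(0)-y(x_0)\le\int_{[0,x_0]}|X|\le C\int_B\frac{|X|}{|x-x_0|^{d-1}}\le C\sqrt\D .
\]

\emph{Step 2.} We have $R^2\ge2w(0)=\rho^2-2J$. Also $R\le\rho$, by Lemma \ref{lem:J} with the origin moved to $x_1$ and a smaller nozzle. Therefore
\[
\rho-r_1\le\sqrt{2J}+C(\rho^{3-d}\D)^{1/2}.
\]

\emph{Step 3.} If $r_1\le\rho/2$ or $|x_1|\le2(\rho-r_1)$, then $\rho-r\le3(\rho-r_1)$ and we are done. Otherwise put $\ell=\min(|x_1|,\rho)$, and consider the points $x_1+z$ with $z\cdot x_1\ge\frac34|z||x_1|$ and $r_1-\ell/8<|z|<r_1$. They lie in $E$, fill a volume at least $c\rho^{d-1}\ell$, and satisfy
\[
|x_1+z|\ge|z|+\tfrac34|x_1|\ge\rho+\ell/8 .
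\]
Hence $I\ge c\rho^d\ell^2$. Since $\rho-r\le\rho-r_1+\ell$, the lemma follows.
\end{proof}

\subsection{The production of area by the source}
\begin{lemma}\label{lem:G}
Let $d\in\{2,3\}$ and $I(E)\le I_0$. Let $g$ be harmonic in $E$ with $g=\Phi$ on $\p E$. Then $\int_E|\nabla g|^2\le CJ(E)$ and
\[
\int_{\p E}H\,(Y\cdot n+\p_ng)\le\frac{d-1}\rho+C\big(\rho^{-5/2}+\D(E)+J(E)\big),
\]
where $C$ depends only on $a$ and $I_0$.
\end{lemma}

\begin{proof}
Since $y\ge r^2/2$, Dirichlet's principle and Lemma \ref{lem:J} give
\begin{equation}\label{gbound}
\int_E|\nabla g|^2\le\int_E|\nabla\phi(y)|^2\le\frac{J}{d\omega_d\,r^d}.
\end{equation}
Let $G$ be the Green function of $E$ with pole at $0$, that is, the fundamental solution minus $g$. On $\p E$,
\[
|\nabla G|=Y\cdot n+\p_ng,\qquad \p_n|\nabla G|=-H|\nabla G| .
\]
Moreover, $|\nabla G|$ is subharmonic away from $0$. Put $\ell=\frac12a^{3/2}r^{-1/2}\le r/2$. Let $\zeta$ be a radial nondecreasing cutoff, equal to $0$ in $B_{r-\ell}$ and to $1$ outside $B_r$, with $|\Delta\zeta|\le C\ell^{-2}$. Testing the subharmonicity against $\zeta$ gives
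\[
\int_{\p E}H|\nabla G|\le\int_{B_r}|\nabla G|\,\Delta\zeta .
\]
With $k=1/(d\omega_d|x|^{d-1})$ we have $-\nabla G=k\,x/|x|+\nabla g$. Hence
\[
0\le|\nabla G|-k-\p_{|x|}g\le\frac{|\nabla g|^2}{2k}.
\]
The spherical means of $\p_{|x|}g$ vanish, and $\int k\,\Delta\zeta\le(d-1)/(r-\ell)$. Using \eqref{gbound}, we find
\[
\int_{\p E}H|\nabla G|\le\frac{d-1}{r-\ell}+\frac{CJ}{r\ell^2}\le\frac{d-1}r+Cr^{-5/2}+CJ .
\]
By considering separately $r\ge\rho/2$ and $a\le r<\rho/2$, one checks that
\[
\frac1r-\frac1\rho+r^{-5/2}\le C\rho^{-5/2}+C\rho^{-3/2}(\rho-r)^2 .
\]
Lemma \ref{lem:inner} completes the proof.
\end{proof}

\section{Decay estimates for the moment of inertia}\label{sec:decay}
\subsection{Classical solutions}
By Green's identity,
\[
\frac d{dt}\int_{\Omega(t)}\frac{|x|^2}2=-\int_\Gamma y\,\p_np=\mu\,y(0)-\int_\Gamma H\,\p_ny=\mu\,w(0)-\D .
\]
For the ball $B_{\rho(t)}$ the right side equals $\mu\rho^2/2$. Subtracting gives \eqref{mono}. Lemmas \ref{lem:D} and \ref{lem:J}, with any sufficiently small $a$, show that $I$ is nonincreasing.

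\subsection{The discrete flow}
\begin{proposition}\label{prop:mono}
For $t=t_k+s\in(t_k,t_{k+1}]$,
\[
I(E(t))+s\big[\D(E(t))+\mu_kL(E(t))\big]+\int_0^{s\mu_k}K(\Psi_mE_k)\,dm\le I(E_k).
\]
In particular, $I(E(t))\le I_0$ for all $t$ and all $\tau$.
\end{proposition}

\begin{proof}
The radial flow maps centred balls to centred balls, so $\frac d{dm}I(\Psi_mE_k)=-K(\Psi_mE_k)$. It remains to compare $E=E(t)$ with $F=F(t)$.

The gradient of the convex function $\psi=|x|^2/2-sq$ transports $\chi_E$ to $\chi_F$. Its Alexandrov Hessian therefore has determinant $1$ a.e.\ in $E$ \cite[Theorem 4.4]{Mc}. The singular part of $\Delta\psi$ is nonnegative, so the arithmetic-geometric mean inequality gives $\Delta\psi\ge d$ in distributions. Thus $q$ is superharmonic in $E$, and $\int_Ev\cdot\nabla w\ge0$.

Next, \eqref{EL1} with $z=y$ reads $\D+\mu_kL\le-\int_Ev\cdot\nabla y$. Since $x=\nabla y-\nabla w$,
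\[
I(F)-I(E)=\frac12\int_E\big(|x-sv|^2-|x|^2\big)\ge-s\int_Ex\cdot v\ge s(\D+\mu_kL).\qedhere
\]
\end{proof}

\subsection{From the moment to the mean distance}\label{sec:conseq}
By \eqref{defI}, we have $\int_{E\triangle B_\rho}\dist(x,\p B_\rho)\le2I(E)/\rho$. Hence, for every $\ell>0$,
\[
\tfrac12|E\triangle B_\rho|=|B_\rho\setminus E|\le\ell\,P(B_\rho)+\frac{2I(E)}{\rho\ell}.
\]
Optimizing in $\ell$ shows that $I(\Omega(t))\le I_0$ implies \eqref{decay}.

\section{Energy estimates and global existence}\label{sec:energy}
In this section we work on a bounded time interval. Constants may depend on this interval but not on $\tau$, which is taken small.

\subsection{The discrete energy inequality}
Let $\psi$ be smooth with bounded first and second derivatives. For $t=t_k+s$, Taylor's formula gives
\begin{equation}\label{cont}
\int_{E(t)}\psi-\int_{E_k}\psi=s\int_{E(t)}v\cdot\nabla\psi+\mu_k\int_{t_k}^t\!\int_{F(t')}\Div(\psi Y)\,dx\,dt'+O\big(s^2\|v(t)\|^2\big).
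\end{equation}

Let $\mathfrak m(t)$ be the minimum of \eqref{JKO}. At time $t+\eps$, use the competitor $\Psi E(t)$, where $\Psi=\Psi_{\eps\mu_k}$. For $E\supset B_a$, the measure $\chi_{\Psi E}-\Psi_\#\chi_E$ is nonnegative and does not depend on $E$. Hence
\[
W(\Psi E(t),\Psi F(t))\le\mathrm{Lip}(\Psi)\,W(E(t),F(t)).
\]
It follows that, for fixed $\tau$, the function $\mathfrak m$ is nonincreasing up to a linear function, and that for a.e.\ $t$
\[
\mathfrak m'(t)\le\mu_k\int_{\p E(t)}\Div_nY-\mu_k^2\int_{E(t)}\Div(\Phi Y)-\frac{1-C\tau}2\|v(t)\|^2 .
\]
The competitor $F(t)$ shows that $\mathfrak m(t_k+)\le P(E_k)-\mu_k\int_{E_k}\Phi$.

We integrate in time and apply \eqref{cont} with $\psi=\Phi$. The function $\Div(\Phi Y)=f\Phi-|Y|^2$ is Lipschitz, so its integrals over $E(t')$ and $F(t')$ differ by at most $C\tau\|v(t')\|$. We arrive at
\begin{equation}\label{energy}
\begin{split}
P(E(t))&+\frac{1-C\tau}2\Big(s\|v(t)\|^2+\int_{t_k}^t\|v\|^2\Big)\\
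&\le P(E_k)+\mu_k\int_{t_k}^t\!\int_{\p E(t')}\Div_nY\,dt'-s\mu_k\int_{E(t)}Y\cdot v(t)+C\tau s .
\end{split}
\end{equation}
Write $v_k=v(t_k)$. Since $Y$ and $\nabla Y$ are bounded, Gronwall's inequality gives
\begin{equation}\label{bounds}
\sup_{t\le T}P(E(t))+\sum_{t_k\le T}\tau\|v_k\|^2+\int_0^T\|v\|^2\le C_T .
\end{equation}

\subsection{Test fields near the nozzle}
Equation \eqref{EL2} requires the test field to vanish near $\p B_a$. The following lemma removes this restriction.

\begin{lemma}\label{lem:loops}
Let $Z=\Div A$, where $A\in C_c^\infty(B_b)$ is an antisymmetric matrix field. For each regular $E$ there is a field $Z'$ with
\[
\|Z'\|_{L^\infty}\le C,\qquad\|Z-Z'\|_{L^1}\le C\,P(E;B_b),
\]
such that $\int_E\nabla\psi\cdot Z'=0$ for all Lipschitz $\psi$. The constant depends only on $b$, the support of $A$, and $\|A\|_{C^2}$.
\end{lemma}

\begin{proof}
By linearity and a partition of unity, we may assume that $Z=\p_2\alpha\,e_1-\p_1\alpha\,e_2$, with $\alpha$ supported in a cube contained in $B_b$. Write $x=(x_1,x_2,x'')$. For every $z'\in\R^2$,
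\[
\alpha(x)=\int_{\R^2}\p_1\p_2\alpha(z,x'')\prod_{i=1}^2\big(1_{z_i<x_i}-1_{z_i'<x_i}\big)\,dz .
\]
The product is the signed indicator of the rectangle with opposite corners $z$ and $z'$. Average over $z'$ in the cross-section of the cube and differentiate. This represents $Z$ as a superposition of oriented rectangular loops in the cube, with bounded density in the parameters $(z,z',x'')$.

Each side of a loop lies on a line parallel to an axis, determined by $d-1$ of the parameters. So any such superposition with bounded density is a bounded field. Moreover, the loops that meet $\p E$ have parameter measure at most $C\,P(E;B_b)$. Let $Z'$ be the superposition of the other loops. Each of them lies either in $E$ or outside $E$, and $\nabla\psi$ has zero circulation along almost every one.
\end{proof}

Let $X$ be as in Definition \ref{def:weak}(iii). On $B_b$ we have $X=\Div A$ with $A$ antisymmetric. Put $Z=\Div(\zeta A)$, where $\zeta\in C_c^\infty(B_b)$ equals $1$ near $\overline B_a$. For small $\tau$, \eqref{EL2} applies to $X-Z$. Both $v$ and $Y$ are gradients, so they are orthogonal to $Z'$ on $E=E(t)$. Therefore
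\begin{equation}\label{slope}
\begin{split}
\tfrac12\|v\|^2&\ge\int_Ev\cdot(X-Z+Z')-\frac12\int_E|X-Z+Z'|^2\\
&\ge-\int_{\p E}\Div_nX-\int_E\big(\mu_kY\cdot X+\tfrac12|X|^2\big)-C\,P(E;B_b).
\end{split}
\end{equation}
If $X$ vanishes near $\p B_a$, this holds with $C=0$, directly from \eqref{EL2}.

\subsection{Proof of Theorem \ref{thm1}}
By \eqref{bounds} and \eqref{energy}, for $\|\psi\|_{W^{1,\infty}}\le1$,
\[
\Big|\int\psi\,(\chi_{E(t)}-\chi_{E(t')})\Big|\le C(|t-t'|+\tau)^{1/2}.
\]
The perimeters are bounded by \eqref{bounds}, and the second moments by Proposition \ref{prop:mono}. Along a subsequence $\tau\to0$, therefore, $E(t)\to\Omega(t)$ in $L^1$, locally uniformly in $t$. The limit is continuous in $L^1$, contains $B_a$, and has the volume of $B_{\rho(t)}$. Fatou's lemma gives $I(\Omega(t))\le I_0$, and Section \ref{sec:conseq} gives \eqref{decay}.

It remains to verify Definition \ref{def:weak}. Put $\bar v=\chi_{E_{k+1}}v_{k+1}$ on $(t_k,t_{k+1}]$. Along a further subsequence, $\bar v\rightharpoonup v_0$ in $L^2$, where $v_0$ vanishes outside $\Omega(t)$. Also the oriented varifolds of $\p E(t)$ converge weakly-$*$, as measures in space and time, to $V_t\,dt$. Set $u=\mu Y\chi+v_0$. Summing \eqref{cont} gives (i), and the divergence theorem gives (ii).

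For (iii), let $T\in(t_k,t_{k+1}]$. Sum \eqref{energy} up to time $T$ and use \eqref{slope}. The terms containing $v(T)$ in the last, incomplete step are bounded below by $-C\tau$. We obtain
\begin{multline*}
P(E(T))+\int_0^{t_k}\!\!\int\big(\tfrac12|\bar v|^2+\mu^\tau Y\cdot\bar v\big)\le P(\Omega_0)+C\tau\\
+\int_0^T\Big[\int_{\p E(t)}\Div_n(\mu^\tau Y+X)+\int_{E(t)}\big(\mu^\tau Y\cdot X+\tfrac12|X|^2\big)+C\,P(E(t);B_b)\Big]dt .
\end{multline*}
Integrate against a nonnegative test function of $T$ and let $\tau\to0$. The left side is lower semicontinuous. On the right, $\mu^\tau\to\mu$ in $L^2_{\rm loc}$ and $\nabla Y$ vanishes at infinity, so all terms converge except the last. That term is upper semicontinuous once $B_b$ is replaced by its closure. Adding $\frac12\int_0^T\int_{\Omega(t)}\mu^2|Y|^2$ to both sides gives (iii). \qed

\section{The asymptotic shape of the drop}\label{sec:shape}
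Now let $d\in\{2,3\}$, and let $\mu$ have bounded variation. Constants $C$ are independent of time, while $C_T$ may depend on $T$. Write $\rho_k=\rho(t_k)$, $\D_k=\D(E_k)$ and $J_k=J(E_k)$.

Since $x\cdot Y$ is Lipschitz, $K(\Psi_mE_k)$ differs from $K(E_{k+1})$ by at most $C_T\tau(1+\|v_{k+1}\|)$ for $0\le m\le\tau\mu_k$. Proposition \ref{prop:mono}, Lemma \ref{lem:J} and \eqref{bounds} then give
\begin{equation}\label{diss}
\sum_{0<t_k\le T}\tau\big(\D_k+\mu_{k-1}J_k\big)\le I_0+C_T\tau .
\end{equation}
Since $0\le J_k\le\rho_k^2/2$ and $\sum|\mu_k-\mu_{k-1}|\le C$, this also holds with $\mu_k$ in place of $\mu_{k-1}$.

\subsection{Proof of the inner estimate \eqref{inner}}
Let $r_k=\dist(0,\p E_k)$. Lemma \ref{lem:inner} and $\rho_k\ge a$ give
\[
(\rho_k-r_k)^2\,\frac{\mu_{k-1}}{\rho_k^{d-1}}\le C\big(\D_k+\mu_{k-1}J_k+\mu_{k-1}\rho_k^{1-2d}\big).
\]
We have $\mu=d\omega_d\rho^{d-1}\rho'$, so $\int_0^\infty\mu\rho^{1-2d}\,dt<\infty$. Also $\limsup r_k\le r(t)$ when $\tau\to0$ and $t_k\to t$. Now \eqref{inner} follows from \eqref{diss} and Fatou's lemma.

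\subsection{Proof of the perimeter estimate \eqref{per}}
The lower bound is the isoperimetric inequality. For the upper bound, put
\[
e_k=P(E_k)-P(B_{\rho_k}),\qquad \G(E)=\int(\chi_{B_\rho}-\chi_E)\,\Phi\quad\text{when }|E|=|B_\rho| .
\]
Since $\phi$ is decreasing and Lipschitz on $[a^2/2,\infty)$, we have $0\le \G(E)\le CI(E)$. The radial flow decreases $\G$, because for $|\Psi_mE|=|B_\rho|$,
\[
\frac d{dm}\G(\Psi_mE)=-\int(\chi_{B_\rho}-\chi_{\Psi_mE})|Y|^2\le0 .
\]
Comparing $E_{k+1}$ with $F(t_{k+1})$ in \eqref{JKO} therefore gives
\begin{multline*}
e_{k+1}+\mu_k\G(E_{k+1})+\frac\tau2\|v_{k+1}\|^2\\
\le e_k+\mu_k\G(E_k)+\tau\mu_k\Big(\int_{\p E_k}\Div_nY-\frac{d-1}{\rho_k}\Big)+C_T\tau^2 .
\end{multline*}
For $k=0$ the bracket is bounded. For $k\ge1$, let $g$ be the function of Lemma \ref{lem:G} on $E_k$. Inequality \eqref{EL1} with $z=-g$ gives
\[
-\int_{\p E_k}H\,\p_ng\le\int_{E_k}v_k\cdot\nabla g-\mu_{k-1}\int_{E_k}|\nabla g|^2\le C\|v_k\|\sqrt{J_k}.
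\]
Since $\int_{\p E_k}\Div_nY=\int_{\p E_k}H\,Y\cdot n$, Lemma \ref{lem:G} yields
\[
\mu_k\Big(\int_{\p E_k}\Div_nY-\frac{d-1}{\rho_k}\Big)\le\frac14\|v_k\|^2+C\mu_k\big(\rho_k^{-5/2}+\D_k+J_k\big).
\]
We sum over $k$. The terms $\frac\tau4\|v_k\|^2$ are absorbed on the left. The terms with $\G$ contribute at most $C\big(1+\sum|\mu_k-\mu_{k-1}|\big)\le C$. The terms with $\D_k$ and $J_k$ are bounded by \eqref{diss}. Letting $\tau\to0$, we obtain
\[
P(\Omega(t))-P(B_{\rho(t)})\le C+C\int_0^t\mu\rho^{-5/2}\,dt'=C+C\int_{\rho(0)}^{\rho(t)}\varrho^{\,d-7/2}\,d\varrho .
\]
This proves \eqref{per}, and completes the proof of Theorem \ref{thm2}. \qed

\subsection{Proof of Corollary \ref{cor}}
The vector $\int_{\Omega(t)}x$ is conserved, because $\int_\Gamma Hn=0$. The moment of inertia of $\Omega(t)$ about its centre of mass is at least that of a disc of the same area. This gives the lower bound.

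By Theorem \ref{thm3}, the estimate \eqref{per} applies. The convex hull of $\Omega(t)$ thus has length at most $2\pi\rho+C$ and area at least $\pi\rho^2$. Bonnesen's inequality states that $P^2-4\pi|E|\ge\pi^2(R_{\rm out}-R_{\rm in})^2$ for a convex planar set $E$ with circumradius $R_{\rm out}$ and inradius $R_{\rm in}$. So $\Omega(t)$ lies in a disc of radius $\rho+C\sqrt\rho$. It fills all but an area $C\rho^{3/2}$ of that disc, and its centre of mass is bounded. Hence $\Omega(t)\subset B_R$ with $R=\rho+C\sqrt\rho$, and $y\le R^2/2$.

Saint-Venant's inequality says that $\int_\Omega|\nabla w|^2$ is largest for the disc, where it equals $\int_{B_\rho}|x|^2$. Since $\nabla y$ and $\nabla w$ are orthogonal,
\[
\int_\Omega|\nabla y|^2=\int_\Omega|x|^2-\int_\Omega|\nabla w|^2\ge2I .
\]
Lemma \ref{lem:J} gives $J\ge I/(\pi R^2)$. With $\mu=2\pi\rho\rho'$, the identity \eqref{mono} yields
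\[
I'\le-\big(2\rho^{-1}-C\rho^{-3/2}\big)\rho'\,I ,
\]
and the upper bound follows. \qed

\section{Weak-strong uniqueness}\label{sec:ws}
\subsection{The relative energy}
Let $\chi^*$ be the indicator of $\Omega^*(t)$, and let $\Gamma^*$ be its boundary. Let $p^*$ be its pressure, with $\delta_0$ replaced by $f$, extended smoothly with compact support. The field $-\nabla p^*-\mu Y$ is divergence-free in $\Omega^*(t)$. Since the complement of $\overline{\Omega^*(t)}$ is connected, this field is the divergence of a smooth antisymmetric matrix field. Extending the matrix gives a divergence-free extension $X\in C_c^\infty$. Put $U=\mu Y+X$ and $D_t=\p_t+U\cdot\nabla$.

Fix $b>a$ with $\overline B_b\subset\Omega^*(t)$ on $[0,T_*]$. Let $\delta$ be the signed distance to $\Gamma^*$, negative inside, and let $\bar\delta=\min(|\delta|,1)$. Put $\xi=\zeta(\delta)\nabla\delta$. Here $\zeta$ is smooth and even, $\zeta(0)=1$, and $0\le\zeta(\delta)\le1-c\bar\delta^2$. Its support is so small that $\xi$ is smooth and vanishes on $\overline B_b$. For unit vectors $\nu$,
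\begin{equation}\label{coerc}
|\nu-\xi|^2+\bar\delta^2\le C(1-\xi\cdot\nu).
\end{equation}
For a weak solution, define
\begin{align*}
\T(t)&=\int(1-\xi\cdot\nu)\,dV_t,&\A(t)&=\int_0^t\!\int_{\Omega}|u-U|^2,\\
\B(t)&=\int|\chi-\chi^*|\,\bar\delta,&\N(t)&=\sup_{|\psi|,|\nabla\psi|\le1}\int\psi\,(\chi-\chi^*).
\end{align*}

\begin{lemma}\label{lem:rel}
For a.e.\ $T\le T_*$, we have $\T(T)+\frac14\A(T)\le C\B(T)+C\int_0^T(\T+\B)$.
\end{lemma}

\begin{proof}
Let $\mathcal H=|V_t|-P(\Omega^*)-\int p^*(\chi-\chi^*)$. The function $\vartheta=\Div\xi-p^*$ vanishes on $\Gamma^*$. By (ii),
\[
\mathcal H=\T+\int\vartheta\,(\chi-\chi^*)\ge\T-C\B .
\]
We combine (iii), condition (i) tested with $p^*$, and the transport of $\Omega^*$ by $U$. Since $V_t(\overline B_b\times\bbS^{d-1})\le\T$, this gives
\[
\mathcal H(T)\le\int_0^T\Big[-\frac12\int_\Omega|u-U|^2-\int_\Omega(u-U)\cdot(U+\nabla p^*)+\mathcal R+C\T\Big]dt,
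\]
where
\[
\mathcal R=\int\Div_\nu U\,dV_t-\int_{\Gamma^*}\Div_nU-\int(\chi-\chi^*)D_tp^* .
\]
The field $U+\nabla p^*$ vanishes in $\Omega^*$ and is $O(\bar\delta)$. So the second term in the bracket is at most $\frac14\int_\Omega|u-U|^2+C\B$.

It remains to bound $\mathcal R$. Since $D_t\vartheta=0$ on $\Gamma^*$, we may replace $D_tp^*$ by $D_t\Div\xi$ at the cost of $C\B$. Let $S=\nabla U$, so that $S\xi=(\xi\cdot\nabla)U$. Outside $B_a$ we have $\Div U=0$, and hence $D_t\Div\xi=\Div(D_t\xi-S\xi)$. Therefore, by (ii),
\[
\mathcal R\le\int\Theta\,dV_t-\int_{\Gamma^*}\Theta(x,n)+C\B,\qquad\Theta(x,\nu)=-\nu\cdot S\nu+\nu\cdot S\xi-\nu\cdot D_t\xi .
\]
Because $U$ transports $\Gamma^*$, we have $D_t\delta=O(\delta)$ near $\Gamma^*$. Differentiating, and using $|\nabla\delta|=1$, gives
\[
D_t\xi=-S^{\rm T}\xi+(\xi\cdot S\xi)\xi+\eta,\qquad\eta=O(\bar\delta).
\]
Moreover, $\xi\cdot\eta=\frac12D_t|\xi|^2+(\xi\cdot S\xi)(1-|\xi|^2)=O(\bar\delta^2)$. Thus
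\[
\Theta=-(\nu-\xi)\cdot S(\nu-\xi)+(\xi\cdot S\xi)(1-\xi\cdot\nu)-\eta\cdot(\nu-\xi)-\eta\cdot\xi .
\]
By \eqref{coerc}, $|\Theta|\le C(1-\xi\cdot\nu)$. In particular $\Theta(x,n)=0$ on $\Gamma^*$, and $\mathcal R\le C(\T+\B)$.
\end{proof}

\subsection{An interpolation inequality}
\begin{lemma}\label{lem:interp}
For every $\eps>0$ there is $C_\eps$ such that $\B\le\eps\T+C_\eps\N^2$ for a.e.\ $t\le T_*$.
\end{lemma}

\begin{proof}
By (ii), $\T\ge\int_{\p^*\Omega}(1-\xi\cdot n)$. The test function $\mathrm{sign}(\delta)\bar\delta$ shows that $\B\le\N$. So we may assume that $\N$ lies below any threshold depending on $\eps$.

Fix a small $\ell>0$, and let $m=\int_{|\delta|>\ell}|\chi-\chi^*|\le\N/\ell$. On $\{|\delta|>\ell\}$ we have $1-\xi\cdot n\ge c\ell^2$. The Sobolev inequality in $BV$ on this set gives $m^{1-1/d}\le C_\ell(\T+m)$. If $\N$ is small enough, then $m\le\ell^2\T$.

In the tube $\{|\delta|<\ell\}$, write $x=z+\sigma n(z)$ with $z\in\Gamma^*$, and put
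\[
h(z)=\int_{-\ell}^\ell(\chi-\chi^*)\,d\sigma .
\]
Let $\beta$ be the projection to $\Gamma^*$ of the measure $(1-\xi\cdot n)\mathcal H^{d-1}$ on the part of $\p^*\Omega$ in the tube. Its mass is at most $\T$. Let $j(z)$ be the number of upward jumps of $\sigma\mapsto\chi$. At such a jump $1-\xi\cdot n\ge1$, so $j\,dz\le C\beta$. If $j(z)=0$, then $\int_{-\ell}^\ell|\chi-\chi^*||\sigma|\,d\sigma=h(z)^2/2$. Hence
\begin{equation}\label{Bh}
\B\le C\|h\|_{L^2}^2+C\ell^2\T .
\end{equation}

A fibre has at most $1+j$ downward jumps. So the area measure of $\p^*\Omega$ in the tube projects to at most $C(dz+\beta)$. The component of $n$ orthogonal to $\nabla\delta$ is at most $C(1-\xi\cdot n)^{1/2}$. The Cauchy--Schwarz inequality then gives
\[
|Dh|\le C\big(\sqrt{\beta_0}\,dz+\beta\big),
\]
where $\beta_0$ is the density of the absolutely continuous part of $\beta$.

Let $h_\ell$ be a mollification of $h$ at scale $\ell$. Then
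\[
|h-h_\ell|(z)\le C\int_{|z-z'|<C\ell}|z-z'|^{2-d}\,d|Dh|(z')\le G_1(z)+G_2(z),
\]
with $\|G_1\|_{L^2}^2\le C\ell^2\T$ and $\|G_2\|_{L^1}\le C\ell\,\T$. Since also $|h-h_\ell|\le2\ell$, we have $|h-h_\ell|^2\le4G_1^2+4\ell G_2$. Therefore $\|h-h_\ell\|_{L^2}^2\le C\ell^2\T$.

Finally, $h_\ell(z)$ is the integral over the tube of $\chi-\chi^*$ against a Lipschitz function. Thus $|h_\ell|\le C_\ell(\N+m)\le C_\ell\N$. Inserting these bounds in \eqref{Bh} and taking $\ell$ small proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
By (i),
\[
\p_t(\chi-\chi^*)+\Div\big((\chi-\chi^*)U\big)=-\Div\big(\chi(u-U)\big).
\]
Testing with functions transported by $U$ gives $\N(T)\le C\int_0^T\|u-U\|_{L^2(\Omega)}\,dt$. Split this integral at $T-\eps'$, and use that $\A$ is nondecreasing. For every $\eps'>0$ we get
\[
\N(T)^2\le C\eps'\A(T)+\frac C{\eps'}\int_0^T\A .
\]
Combine this with Lemmas \ref{lem:rel} and \ref{lem:interp}, choosing first $\eps$ and then $\eps'$ small. We obtain, for a.e.\ $T\le T_*$,
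\[
\T(T)+\A(T)\le C\int_0^T(\T+\A).
\]
Gronwall's inequality gives $\T=\A=0$. Hence $\N=0$, and $\Omega(t)=\Omega^*(t)$ on $[0,T_*]$. \qed

\end{document}
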